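\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\im}{im}
\newcommand{\abs}[1]{\left\vert#1\right\vert}

\title[Quotients of products by finite groups: a short proof]{A short proof of the structure theorem for fundamental groups of diagonal quotients --- Simplification and correction of a theorem of Aguilar Aguilar}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F35; 57M05; 20E34}
\keywords{fundamental group; diagonal action; orbit space; Dietzmann's lemma}

\begin{document}

\begin{abstract}
Let a finite group $G$ act diagonally on a product $X$ of $k$ Hausdorff spaces having universal covers. We give a short proof that $\pi_1(X/G)$ maps, with finite kernel and finite-index image, to the product of $k$ groups introduced by Aguilar Aguilar. The proof needs no finiteness assumption on the fixed loci, and it bounds the kernel in terms of $G$ and $k$. We also show that the published identification of the $k$ factors is wrong in general, so that the published statement has to be amended.
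\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let a finite group $G$ act diagonally on a product $X=X_1\times\cdots\times X_k$ of path-connected Hausdorff spaces. If the action is free, covering space theory shows that $\pi_1(X/G)$ is a product of $k$ groups up to finite index. Fixed points impose new relations, each of which involves all the factors at once. For curves, Bauer, Catanese, Grunewald and Pignatelli found that a product structure survives.

\begin{thm}[{\cite[Theorems~0.10 and~4.1]{BCGP}, \cite{DP}}]\label{thm:curves}
If the $X_i$ are compact Riemann surfaces and $G$ acts holomorphically, then some normal subgroup of finite index in $\pi_1(X/G)$ is a product of $k$ surface groups.
\end{thm}

Faithful actions are treated in \cite{BCGP} and arbitrary ones by Dedieu and Perroni \cite{DP}. The central step is to map $\pi_1(X/G)$ to a product, with finite kernel and finite-index image. Aguilar Aguilar \cite{Agu} extended this step to topological spaces whose fixed loci $X_i^g$ have finitely many path components.

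We recall how these proofs go. The orbifold group $\Gamma_i:=\pi_1([X_i/G])$ acts on the universal cover $\tilde X_i$ and has a surjection $\varphi_i:\Gamma_i\to G$. By Armstrong's theorem, $\pi_1(X/G)=\Gamma/N$, where $\Gamma=\Gamma_1\times_G\cdots\times_G\Gamma_k$ and $N$ is generated by the elements with a fixed point. The difficulty is to show that $N$ has finite index in the product of its projections $N_i$. All three papers first classify the elements with a fixed point up to conjugacy, to get a finite set $L_i$ of normal generators of $N_i$. In \cite{Agu} this is done with loop spaces of orbispaces, and it is where the hypothesis on $X_i^g$ is used. They then divide by the commutators of $L_i$ with $\pi_1(X_i)$, and conclude by a Schur-type result on groups whose center has finite index \cite[Lemma~4.6]{BCGP}.

We keep the description $\pi_1(X/G)=\Gamma/N$ and replace the rest by one observation. In an element of $\Gamma$ with a fixed point, \emph{any one coordinate can be exchanged for any other element that has a fixed point and the same image in $G$}. So, modulo $N$, only the image in $G$ matters, and there is nothing to classify. Dietzmann's classical word-shortening argument then finishes the proof in a few lines.

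Call a $G$-space \emph{admissible} if it is Hausdorff, connected, locally path-connected and semi-locally simply connected. The action need not be faithful. (The Hausdorff condition is implicit in \cite{Agu}; see Remark~\ref{rem:Hausdorff}.) Put
\begin{align*}
S&:=\{g\in G\mid X_i^g\neq\emptyset\text{ for all }i\}, & I&:=\langle S\rangle,\\
F_i&:=\{\gamma\in\varphi_i^{-1}(S)\mid \gamma\text{ fixes a point of }\tilde X_i\}, & N_i&:=\langle F_i\rangle .
\end{align*}
The normal subgroup $N_i\lhd\Gamma_i$ is the one denoted $N_i'$ in \cite{Agu}. Our first main result is the following.

\begin{thm}\label{thm:main}
Let $G$ be a finite group and $X_1,\ldots,X_k$ admissible $G$-spaces. There is a homomorphism
\[\Theta:\pi_1(X/G)\longrightarrow\prod_{i=1}^k\pi_1([X_i/G])/N_i\]
whose kernel has order at most $(\abs{S}!)^k$ and whose image has index $[G:I]^{k-1}$.
\end{thm}

This contains \cite[Proposition~3.3 and Theorem~3.14]{Agu}, with the hypothesis on the fixed loci removed and a bound on the kernel added.

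The main theorem of that paper, \cite[Theorem~1.3]{Agu}, is stated with the factors $\pi_1([(X_i/I)/(G/I)])$, which \cite[Proposition~3.15]{Agu} identifies with $\Gamma_i/N_i$. \emph{This identification is incorrect, and with those factors the theorem is false.} In Example~\ref{ex:counter}, a product of two projective curves, they are trivial while $\pi_1(X/G)$ is infinite. Theorem~\ref{thm:main} is the corrected statement. It also tells us exactly when the homomorphism of \cite[Theorem~1.3]{Agu}, which is $\rho\circ\Theta$ below, has the properties claimed there.

\begin{cor}\label{cor:printed}
There are natural surjections $\rho_i:\Gamma_i/N_i\to\pi_1([(X_i/I)/(G/I)])$. Let $\rho$ be their product.
\begin{enumerate}
\item The image of $\rho\circ\Theta$ has finite index. Its kernel is finite if and only if every $\ker\rho_i$ is finite.
\item If every element of $I$ with a fixed point in $X_i$ lies in $S$, then $\rho_i$ is an isomorphism.
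\item If all the $X_i$ are the same $G$-space $Y$, then $\Theta$ is a homomorphism $\pi_1(Y^k/G)\to\pi_1(Y/G)^k$ with finite kernel and finite-index image.
\end{enumerate}
\end{cor}

The same example contradicts \cite[Theorem~1.5]{Agu}. Our second main result is its corrected form.

\begin{thm}\label{thm:second}
In the situation of Theorem~\ref{thm:main}, assume that $\pi_1(X/G)$ is residually finite. Then it has a normal subgroup of finite index isomorphic to $H_1\times\cdots\times H_k$, with $H_i$ normal of finite index in $\Gamma_i/N_i$. If every $\ker\rho_i$ is finite, one can instead take $H_i$ normal of finite index in $\pi_1(X_i/I)$.
\end{thm}

The extension of Theorem~\ref{thm:curves} to open curves, \cite[Corollary~1.6]{Agu}, needs no change.

\begin{cor}\label{cor:curves}
Let the $X_i$ be smooth connected complex algebraic curves on which $G$ acts by automorphisms. Then $\pi_1(X/G)$ is residually finite, and it has a normal subgroup of finite index that is a product of $k$ groups, each a surface group or a finitely generated free group.
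\end{cor}

Section~\ref{sec:prelim} recalls the classical description of $\pi_1(X/G)$, with a proof whose only inputs are covering space theory and path lifting for orbit maps. Theorem~\ref{thm:main} and Corollary~\ref{cor:printed} are proved in Section~\ref{sec:main}; the new argument is \S\ref{ss:kernel}. Section~\ref{sec:app} contains the remaining proofs and the counterexample.

\section{Preliminaries}\label{sec:prelim}

\subsection{The fundamental group of an orbit space}
Let $Y$ be an admissible $G$-space with universal cover $p:\tilde Y\to Y$.

\subsubsection{The group of lifts}
Set
\[\Gamma_Y:=\{(g,h)\in G\times\Homeo(\tilde Y)\mid p\circ h=g\circ p\},\qquad\varphi(g,h):=g.\]
Whenever $g\,p(z)=p(z')$, there is a unique lift of $g$ sending $z$ to $z'$. Hence $\varphi$ is onto, its kernel is the deck group of $p$, and $\tilde Y/\Gamma_Y=Y/G$. Taking $z=z'$ gives
\begin{equation}\label{eq:fix}
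Y^g\neq\emptyset\iff\text{some element of $\varphi^{-1}(g)$ fixes a point of $\tilde Y$.}
\end{equation}
The group $\Gamma_Y$ is the deck group of the universal cover $\tilde Y\times EG$ of the Borel construction $Y\times_GEG$, so it is the group usually written $\pi_1([Y/G])$. The reader may take this as the definition, as nothing else about stacks is used.

\subsubsection{Armstrong's theorem}
An action is \emph{discontinuous} if every point $z$ has finite stabilizer and a neighborhood $U$ such that $\gamma U\cap U\ne\emptyset$ implies $\gamma z=z$. We use the following standard fact \cite[Proposition~1.5]{BH}: \emph{for a discontinuous action on a Hausdorff space, every path in the orbit space lifts, starting at any given point over its origin.}

The next lemma is due to Armstrong \cite{Arm} for locally compact metric spaces; see \cite{BH,Noo} for more general versions. We include the usual proof for completeness.

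\begin{lem}\label{lem:Armstrong}
Let $N_Y\lhd\Gamma_Y$ be generated by the elements that fix a point of $\tilde Y$. Then $\tilde Y/N_Y\to Y/G$ is a universal cover with deck group $\Gamma_Y/N_Y$. In particular $\pi_1(Y/G)\cong\Gamma_Y/N_Y$.
\end{lem}

\begin{proof}
Let $z\in\tilde Y$ and $y=p(z)$. The stabilizer of $z$ embeds in $G$, so it is finite. As $Y$ is Hausdorff, $y$ has an evenly covered open neighborhood $V$ with $gV\cap V=\emptyset$ for $g\notin G_y$. Passing to the component of $y$ in $\bigcap_{g\in G_y}gV$, we may assume that $V$ is connected and $G_y$-invariant. Let $U$ be the sheet over $V$ containing $z$. If $\gamma U$ meets $U$, then $\varphi(\gamma)\in G_y$, so $\gamma$ permutes the sheets over $V$. Hence $\gamma U=U$ and $\gamma z=z$.

Thus $\Gamma_Y$ acts discontinuously. Since $N_Y$ contains all stabilizers, the image of $U$ in $\tilde Y/N_Y$ is disjoint from its translates by the non-trivial elements of $\Gamma_Y/N_Y$. So $\tilde Y/N_Y\to Y/G$ is a regular cover with group $\Gamma_Y/N_Y$.

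Fix $z_0\in\tilde Y$. For $n\in N_Y$, let $\lambda(n)\in\pi_1(\tilde Y/N_Y)$ be the class of the projection of a path from $z_0$ to $nz_0$. As $\tilde Y$ is simply connected, $\lambda$ is a well-defined homomorphism, and it is onto by path lifting. If $nz=z$, join $z_0$ to $z$ by a path $\omega$. Then $\omega\cdot(n\omega)^{-1}$ runs from $z_0$ to $nz_0$ and projects to a path followed by its reverse, so $\lambda(n)=1$. Such elements generate $N_Y$. Hence $\tilde Y/N_Y$ is simply connected.
\end{proof}

\subsection{Products}
Let $X_1,\ldots,X_k$ be admissible and write $\Gamma_i=\Gamma_{X_i}$. The product $X$ is admissible, with universal cover $\tilde X=\prod\tilde X_i$. By uniqueness of lifts, the lifts of $g\in G$ to $\tilde X$ are the products of lifts of $g$ to the $\tilde X_i$. So $\Gamma_X$ is the fiber product
\[\Gamma:=\Big\{(\gamma_1,\ldots,\gamma_k)\in\prod\Gamma_i\ \Big|\ \varphi_1(\gamma_1)=\cdots=\varphi_k(\gamma_k)\Big\},\]
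which projects onto each $\Gamma_i$. Let $F\subset\Gamma$ be the set of elements that fix a point of $\tilde X$, and let $N:=\langle F\rangle$. By Lemma~\ref{lem:Armstrong},
\[\pi_1(X/G)\cong\Gamma/N.\]

\section{The fundamental group of a diagonal quotient}\label{sec:main}

\subsection{The homomorphism and its image}
Having a fixed point is preserved by conjugation and by taking integer powers. So $S\subset G$ and $F_i\subset\Gamma_i$ are stable under both operations, and $I$ and $N_i$ are normal. A tuple fixes a point if and only if each of its coordinates does, so \eqref{eq:fix} gives
\begin{equation}\label{eq:F}
\varphi_i(F_i)=S\qquad\text{and}\qquad F=\Gamma\cap(F_1\times\cdots\times F_k).
\end{equation}
In particular $N_i$ is the $i$-th projection of $N$, and the inclusion $\Gamma\subset\prod\Gamma_i$ induces
\[\Theta:\Gamma/N\longrightarrow\prod_{i=1}^k\Gamma_i/N_i .\]

\begin{prop}\label{prop:index}
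The image of $\Theta$ has index $[G:I]^{k-1}$.
\end{prop}

\begin{proof}
Since $\varphi_i(N_i)=I$, the subgroup $\Gamma\cdot\prod N_i$ is the preimage of the diagonal under the surjection $\prod\Gamma_i\to(G/I)^k$.
\end{proof}

\subsection{The kernel is finite}\label{ss:kernel}
We need an easy case of Dietzmann's lemma (see \cite[14.5.7]{Rob}).

\begin{lem}\label{lem:Dietzmann}
Let $A$ be a finite subset of a group, containing $1$ and stable under conjugation and integer powers. Then $\langle A\rangle$ has order at most $\abs{A}!$.
\end{lem}

\begin{proof}
Write an element of $\langle A\rangle$ as a shortest word in the letters of $A$. The letter $1$ does not occur. No letter occurs twice, because
\[a\,b_1\cdots b_r\,a=(a^2)\,(a^{-1}b_1a)\cdots(a^{-1}b_ra)\]
would shorten the word. With $m=\abs{A}-1$, there are at most $m!$ such words of each length $0,\ldots,m$.
\end{proof}

\begin{prop}\label{prop:kernel}
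The kernel of $\Theta$ has order at most $(\abs{S}!)^k$.
\end{prop}

\begin{proof}
Let $D_i:=\{\gamma\in\Gamma_i\mid(1,\ldots,\gamma,\ldots,1)\in N\}$, with $\gamma$ in the $i$-th place. This subgroup is normal in $\Gamma_i$, because $N\lhd\Gamma$ and $\Gamma\to\Gamma_i$ is onto. We have
\[\prod D_i\subset N\subset\prod N_i .\]
Suppose that $f,f'\in F_i$ have the same image $s\in S$. By \eqref{eq:F} we can choose $f_j\in F_j$ over $s$ for each $j\neq i$, and then both
\[(f_1,\ldots,f,\ldots,f_k)\qquad\text{and}\qquad(f_1,\ldots,f',\ldots,f_k)\]
lie in $F$. Dividing one by the other gives $f^{-1}f'\in D_i$.

Hence the image of $F_i$ in $\Gamma_i/D_i$ has at most $\abs{S}$ elements. It generates $N_i/D_i$, so Lemma~\ref{lem:Dietzmann} gives $[N_i:D_i]\leq\abs{S}!$. Therefore
\[\abs{\ker\Theta}=\Big[\Gamma\cap\prod N_i:N\Big]\leq\prod\,[N_i:D_i]\leq(\abs{S}!)^k.\qedhere\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

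\subsection{Geometric meaning of the factors}
Let $M_i\lhd\Gamma_i$ be generated by the elements of $\varphi_i^{-1}(I)$ that fix a point of $\tilde X_i$. It contains $N_i$. The proof of \cite[Proposition~3.15]{Agu} takes these two groups to be equal. However, an element of $I$ is only a \emph{product} of elements of $S$, and it may have a fixed point on one factor and none on another.

\begin{prop}\label{prop:geometric}\leavevmode
\begin{enumerate}
\item There is a finite simply connected $G$-complex $Z$, depending only on $G$ and $S$, such that $\Gamma_i/N_i\cong\pi_1((X_i\times Z)/G)$ for all $i$.
\item $\Gamma_i/M_i\cong\pi_1([(X_i/I)/(G/I)])$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $Z$ be the join of three copies of the finite $G$-set $\coprod_{s\in S}G/\langle s\rangle$. It is simply connected. An element of $G$ fixes a point of $Z$ if and only if it fixes one of the cosets, that is, if and only if it lies in $S$. The group of lifts for $X_i\times Z$ is $\Gamma_i\times_GG=\Gamma_i$, and its elements with a fixed point in $\tilde X_i\times Z$ are those of $F_i$. Now apply Lemma~\ref{lem:Armstrong}.

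(2) The group of lifts of the $I$-space $X_i$ is $\varphi_i^{-1}(I)$. By Lemma~\ref{lem:Armstrong}, $\tilde X_i/M_i\to X_i/I$ is a universal cover with deck group $\varphi_i^{-1}(I)/M_i$. As $X_i/I$ is also Hausdorff and locally path-connected, it is an admissible $G/I$-space. Each $\gamma\in\Gamma_i$ induces a homeomorphism of $\tilde X_i/M_i$ lifting the class of $\varphi_i(\gamma)$ in $G/I$. This defines a homomorphism from $\Gamma_i/M_i$ to the group of lifts of the $G/I$-space $X_i/I$. Both groups are extensions of $G/I$ by the deck group, and the homomorphism is the identity on the deck group and on $G/I$. So it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:printed}]
Let $\rho_i$ be the projection $\Gamma_i/N_i\to\Gamma_i/M_i$.

(1) The image has finite index because $\rho$ is onto. The kernel of $\rho\circ\Theta$ maps onto $\im\Theta\cap\ker\rho$ with finite kernel $\ker\Theta$, and $\im\Theta\cap\ker\rho$ has finite index in $\ker\rho=\prod\ker\rho_i$.

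(2) By \eqref{eq:fix} and the hypothesis, the generators of $M_i$ lie in $F_i$.

(3) By \eqref{eq:fix}, $F_i$ now consists of all the elements of $\Gamma_Y$ with a fixed point. So $\Gamma_i/N_i\cong\pi_1(Y/G)$ by Lemma~\ref{lem:Armstrong}.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{The residually finite case}
The deductions in this subsection are those of \cite{BCGP,DP,Agu}. We repeat them to show that they apply to the corrected factors.

\begin{lem}\label{lem:rf}
Let $\pi$ be a residually finite group, and let $\Psi:\pi\to R_1\times\cdots\times R_k$ have finite kernel and finite-index image. Let $R_i'\subset R_i$ be subgroups of finite index. Then $\pi$ has a normal subgroup of finite index isomorphic to $\prod H_i$, where $H_i\subset R_i'$ is normal of finite index in $R_i$.
\end{lem}

\begin{proof}
Choose $\Delta\lhd\pi$ of finite index with $\Delta\cap\ker\Psi=1$. View $R_i$ as a subgroup of the product, and let $H_i$ be the normal core in $R_i$ of the finite-index subgroup $\Psi(\Delta)\cap R_i'$. Then $H=\prod H_i$ lies in $\Psi(\Delta)$ and is normal of finite index in $\prod R_i$. So $\Delta\cap\Psi^{-1}(H)$ is normal of finite index in $\pi$, and $\Psi$ maps it isomorphically onto $H$.
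\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Apply Lemma~\ref{lem:rf} to $\Theta$ with $R_i'=R_i$. For the last assertion, apply it to $\rho\circ\Theta$ with $R_i'=\pi_1(X_i/I)$.
\end{proof}

\subsection{Products of curves}
Here orbifold surface groups may have punctures, and surface groups may have genus $0$. An orbifold surface group is residually finite, and it has a finite-index subgroup that is a surface group or a finitely generated free group. We also use two results of \cite{GJZ} on groups that are good in the sense of Serre.
\begin{itemize}
\item Orbifold surface groups are good, and goodness passes to finite products and to subgroups of finite index \cite[\S3]{GJZ}.
\item A group that surjects with finite kernel onto a finitely generated, residually finite, good group is residually finite \cite[Proposition~6.1]{GJZ}.
\end{itemize}

\begin{proof}[Proof of Corollary~\ref{cor:curves}]
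The image $T_i$ of $\Gamma_i$ in $\Homeo(\tilde X_i)$ is the orbifold surface group of the branched cover $X_i\to X_i/G$, and $\Gamma_i\to T_i$ has finite kernel. The non-trivial elements of $T_i$ with a fixed point are conjugate to powers of the standard generators at the branch points. So dividing $T_i$ by the image of $N_i$ only replaces each multiplicity by one of its divisors, and the result is an orbifold surface group $R_i$. The map $\Gamma_i/N_i\to R_i$ is onto with finite kernel.

Theorem~\ref{thm:main} now gives $\Psi:\pi_1(X/G)\to\prod R_i$ with finite kernel and finite-index image. The image is finitely generated, residually finite and good, so $\pi_1(X/G)$ is residually finite. Apply Lemma~\ref{lem:rf} with each $R_i'$ a surface group or a finitely generated free group. Both classes are closed under passing to subgroups of finite index.
\end{proof}

\subsection{A counterexample}

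\begin{exmp}\label{ex:counter}
Let $G=\{1,a,b,c\}\cong(\mathbb Z/2)^2$. Let $X_1$ be the smooth projective model of $y^2=x^{10}-1$, and let $X_2=\mathbb C/(\mathbb Z+\sqrt{-1}\,\mathbb Z)$. Define the actions by
\begin{align*}
a(x,y)&=(-x,y), & b(x,y)&=(-x,-y), & c(x,y)&=(x,-y),\\
a(z)&=-z, & b(z)&=-z+\tfrac12, & c(z)&=z+\tfrac12 .
\end{align*}
The quotient map of $X_1$ is $t=x^2:X_1\to\mathbb P^1$. On $X_1$ the fixed points are as follows:
\begin{itemize}
\item $a$ fixes the two points over $t=0$;
\item $b$ fixes the two points over $t=\infty$, where $y/x^5=\pm1$;
\item $c$ fixes the ten points over the five roots of $t^5=1$.
\end{itemize}
On $X_2$, each of $a$ and $b$ has four fixed points, and $c$ has none. So the hypotheses of \cite[Theorem~1.3]{Agu} hold, with $S=\{1,a,b\}$ and $I=G$. The curve $X_2/G$ is a quotient of $X_2/\langle a\rangle\cong\mathbb P^1$, hence rational. Therefore
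\[\prod_{i=1}^2\pi_1([(X_i/I)/(G/I)])=\pi_1(\mathbb P^1)\times\pi_1(\mathbb P^1)=1.\]

On the other hand, $\Gamma_1$ is the Fuchsian group
\[\langle\alpha,\beta,\gamma_1,\ldots,\gamma_5\mid\alpha^2,\ \beta^2,\ \gamma_1^2,\ldots,\gamma_5^2,\ \alpha\beta\gamma_1\cdots\gamma_5\rangle,\]
and $\varphi_1$ sends $\alpha,\beta,\gamma_j$ to $a,b,c$ respectively. Its non-trivial elements with a fixed point are the conjugates of the seven generators. As $c\notin S$, the group $N_1$ is the normal closure of $\alpha$ and $\beta$, and
\[\Gamma_1/N_1=\langle\gamma_1,\ldots,\gamma_5\mid\gamma_1^2,\ldots,\gamma_5^2,\ \gamma_1\cdots\gamma_5\rangle .\]
This group maps onto the infinite dihedral group $\langle u,v\mid u^2,v^2\rangle$ by $(\gamma_1,\ldots,\gamma_5)\mapsto(u,u,v,v,1)$. Since $\pi_1(X/G)=\Gamma/N$ maps onto $\Gamma_1/N_1$, it is infinite. Geometrically, $X/G\to X_1/G$ is an elliptic fibration with double fibers over the five roots of $t^5=1$, and $\pi_1(X_1/G)$ does not see them.

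Thus no homomorphism as in \cite[Theorem~1.3]{Agu} exists. By Corollary~\ref{cor:curves} the group $\pi_1(X/G)$ is residually finite, so \cite[Theorem~1.5]{Agu}, which would make it finite, fails as well.
\end{exmp}

\begin{rem}\label{rem:Hausdorff}
In \cite{Agu} the Hausdorff condition appears only in the opening paragraph. Both forms of the theorem need some separation hypothesis, already for $k=1$. Let $G=\mathbb Z/2$ act on $X=S^1\times P$, by a reflection of $S^1$ and by exchanging the points of an indiscrete two-point space $P$. The action is free, so in both forms the target is $\pi_1([X/G])$, which contains $\pi_1(X)=\mathbb Z$. But the topology of $X/G$ is pulled back from the interval $S^1/G$ along a surjection. So $X/G$ is contractible, and the image cannot have finite index.
\end{rem}

\end{document}
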